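\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qr}{\mathfrak{q}^{reg}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lloc}{L^1_{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Harinck--Jacquet theorem on invariant
eigendistributions for $\big(\gl(4,\R),\gl(2,\R)\times\gl(2,\R)\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
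Let $\q$ be the tangent space of $GL(4,\R)/GL(2,\R)\times GL(2,\R)$ and $\U$ the
complement of its nilpotent cone. Harinck and Jacquet showed that, for a regular
character, six explicit functions form a basis of the locally integrable invariant
eigendistributions on $\U$. We give a short, self-contained proof that uses no orbital
integrals. It also shows that the six functions are eigendistributions on all of $\q$.

\medskip\noindent
{\it Keywords: symmetric pair, invariant eigendistribution, constant term, Bessel function}
\end{abstract}

\section*{Introduction}

This article gives a new proof of the classification, due to P.~Harinck and N.~Jacquet
\cite[Th\'eor\`eme 5.2.2]{HJ}, of the locally integrable invariant eigendistributions for
the symmetric pair $(\gl(4,\R),\gl(2,\R)\times\gl(2,\R))$.

The models for this result are the work of Harish-Chandra on reductive Lie algebras
\cite{HC} and that of J.~Faraut in rank one \cite{Fa}. The pair considered here is one of
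those on which, by a theorem of J.~Sekiguchi \cite{Se}, no nonzero invariant
eigendistribution has singular support. S.~Aoki and S.~Kato have studied the parallel
problem on the corresponding symmetric spaces by means of invariant integrals \cite{AK}.
Taking the theorem of \cite{HJ} as an input, Harinck \cite{Ha} later showed that local
integrability is automatic for a regular character; see also \cite{GL}. We know of no
proof of the classification other than the original one.

The space $\q$ consists of the pairs $(Y,Z)$ of real $2\times2$ matrices and carries an
action of $H=GL(2,\R)\times GL(2,\R)$. The invariant polynomials are the symmetric
polynomials in the eigenvalues $u,v$ of $YZ$. Away from the walls $uv=0$ and $u=v$, an
invariant eigendistribution is a sum of products of Bessel functions of $u$ and $v$,
divided by $u-v$, as in the formula of Berezin and Karpelevich \cite{BK}. The problem is to
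decide which of these expressions fit together across the walls.

In \cite{HJ} this is done by extending the rank one theory of orbital integrals to
families, and then determining the spaces of orbital integrals near the walls. The radial
parts are computed with Dunkl operators and a theorem of Opdam. Both generating operators,
of orders two and four, are then integrated by parts in the Weyl integration formula, with
all their boundary terms. We need none of these steps, because we treat existence and
uniqueness separately. The six solutions are constructed directly on $\q$, with no gluing
to check. For uniqueness, necessary conditions are then enough, and these come from the
principal part of the second order operator at one point of each wall.

\medskip
The article is organized as follows. Parts 1 and 2 contain the notation and three
elementary lemmas. In Part 3 we put $Y$ and $Z$ in triangular form by rotations. The
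resulting integration formula rests on one $2\times 2$ determinant. It gives the radial
parts in Part 4, and it gives four of the solutions, $F^+_{A,B}$, in Part 5. The other
two, $F_{ana}$ and $F_{sing}$, come from the value and the derivative at $\nu=0$ of families
$|\det Y|^\nu F_\nu$ and $|\det Z|^\nu F_\nu$, which are classical solutions when $\nu$
is large. A single rescaling lemma supplies all the gluing conditions, and we obtain
(Theorem \ref{main}):

\medskip\noindent
{\it The functions $F_{ana}$, $F_{sing}$ and the four functions $F^+_{A,B}$ are locally
integrable on $\q$. They form a basis of the locally integrable invariant
eigendistributions on $\U$, and also of those on $\q$.}

\medskip
The assertions on $\U$ are the theorem of \cite{HJ}. Those on $\q$ were left open, for
the most part, in \cite[\S5.3]{HJ}. They are closely related to \cite{Ha}, and we claim
no priority for them. We do not reprove the description of orbital integrals in
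\cite{HJ}, since we do not use it.

The individual tools are classical. The transform of Part 3 is Harish-Chandra's constant
term; for its use on the $p$-adic analogues of $\q$, see \cite{Zh,Li}. Continuation in an
exponent goes back to M.~Riesz \cite{Ri}, and differentiation in the exponent is the
method of Frobenius. Rescaling around a singular point is related to the method of Atiyah
used in \cite{Ha}. From \cite{HJ} we take the six functions, the separation of variables
in \S\ref{chamber}, and the linear algebra that solves the gluing conditions in
\S\ref{final}. Everything is proved below from standard facts on distributions and linear
differential equations.

\section{Preliminaries}

\subsection{Notation}

We write $X=(Y,Z)$ for the element
$\left(\begin{smallmatrix}0&Y\\Z&0\end{smallmatrix}\right)$ of $\q\subset\gl(4,\R)$. The
action of $H$ is $(h_1,h_2)\cdot(Y,Z)=(h_1Yh_2^{-1},h_2Zh_1^{-1})$, and $\C[\q]^H$ is
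generated by
\[
Q=\tr(YZ),\qquad S=\det Y\det Z .
\]
The set of non-nilpotent elements is $\U=\{(Q,S)\ne(0,0)\}$. Through the form
$\frac12\tr(XX')$, the two generators correspond to the $H$-invariant operators
\begin{equation}\label{ops}
\partial(Q)=4\sum_{i,j}\partial_{Y_{ij}}\partial_{Z_{ji}},\qquad
\partial(S)=16\det(\partial_{Y_{ij}})\det(\partial_{Z_{ij}}),
\end{equation}
each of which is its own transpose. Put $\widetilde Q(x_1,x_2)=x_1+x_2$ and
$\widetilde S(x_1,x_2)=x_1x_2$. We fix complex numbers $\la_1\neq\la_2$. An
\emph{eigendistribution} is a distribution solution of
\begin{equation}\label{E}
\partial(P)F=\widetilde P(\la_1,\la_2)\,F\qquad(P=Q,\,S).\tag{$E$}
\end{equation}
The regular characters of \cite{HJ} also satisfy $\la_1\la_2\ne0$, but we shall not need
this condition.

\subsection{Regular orbits}\label{orbits}

Let $u,v$ be the eigenvalues of $YZ$, and $S_0=Q^2-4S=(u-v)^2$. The regular set
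$\qr=\{SS_0\ne0\}$ is open, dense and of full measure. On it we order the eigenvalues so
that $(u,v)$ lies in one of the four \emph{chambers}
\begin{gather*}
C_{++}=\{u>v>0\},\qquad C_{+-}=\{u>0>v\},\qquad C_{--}=\{0>u>v\},\\
C_2=\{\operatorname{Im}u>0,\ v=\bar u\}.
\end{gather*}
On $C_2$, the symbols $\partial_u$ and $\partial_v$ denote the Wirtinger derivatives
$\partial_u$ and $\partial_{\bar u}$. On each chamber, $(Q,S)=(u+v,uv)$ is a system of
smooth real coordinates.

Let $\q_C$ be the part of $\qr$ lying over a chamber $C$. An element of $\q_C$ is
conjugate to $(YZ,I)$, hence to $(M_{u,v},I)$, where $M_{u,v}$ is the companion matrix of
$(x-u)(x-v)$. Thus $\q_C\to C$ has a smooth section and its fibres are $H$-orbits. It
follows that this map and the map $H\times C\to\q_C$, $(h,u,v)\mapsto h\cdot(M_{u,v},I)$,
are surjective submersions. Pulling back by the second one, we see that every
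$F\in\Lloc(\q_C)^H$ agrees almost everywhere with a locally integrable function of
$(u,v)\in C$.

\subsection{Complex powers}

\begin{lem}\label{powers}
Let $p$ be a real polynomial on $\R^n$ such that $|p|^\sigma\in\Lloc$ for all
$\sigma>-1$. Let $g_\nu(x)$ be entire in $(\nu,x)$, and let $D$ be a differential operator
with constant coefficients. Suppose that for each real $\nu$ we have
$D(|p|^\nu g_\nu)=0$ on a dense open subset of $\{p\ne0\}$. Then the locally integrable
functions
\[
g_0\qquad\text{and}\qquad g_0\log|p|+\partial_\nu g_\nu\big|_{\nu=0}
\]
are annihilated by $D$ as distributions on $\R^n$.
\end{lem}

\begin{proof}
The map $\nu\mapsto|p|^\nu g_\nu$ is holomorphic from $\{\operatorname{Re}\nu>-1\}$ to
$\Lloc$. If $\nu$ is real and greater than the order $m$ of $D$, then $|p|^\nu g_\nu$ is of
class $C^m$, so $D(|p|^\nu g_\nu)=0$ on $\R^n$ by continuity. By analytic continuation
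this holds, in the sense of distributions, for $\operatorname{Re}\nu>-1$. Now take the
value and the derivative at $\nu=0$.
\end{proof}

The hypothesis on $p$ holds for a coordinate function. It also holds for the determinant
of a $2\times2$ matrix, which is $r_1r_2\sin(\theta_2-\theta_1)$ when the columns are
written in polar coordinates.

\section{Results in rank one}

\subsection{Bessel functions}

Put $L^\nu=4\big(t\partial_t^2+(\nu+1)\partial_t\big)$ and $L=L^0$, and let
$\square=4\partial_y\partial_z$ on $\R^2$. For a smooth function $A$ on $\R^*$ and
$yz\ne0$, the chain rule gives
\begin{equation}\label{rankone}
\square\big(|y|^\nu A(yz)\big)=|y|^\nu(L^\nu A)(yz),
\end{equation}
and the same holds with $|z|^\nu$ in place of $|y|^\nu$. The series
\[
\Phi^\nu_\la(t)=\sum_{n\ge0}\frac{(\la t/4)^n}{n!\,\Gamma(n+\nu+1)}
\]
is entire in $(\nu,t)$ and satisfies $L^\nu\Phi^\nu_\la=\la\Phi^\nu_\la$. We set
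\[
\Phi_\la=\Phi_\la^0,\qquad
w_\la(t)=2\,\partial_\nu\Phi^\nu_\la(t)\big|_{\nu=0}
=-2\sum_{n\ge0}\frac{\Gamma'(n+1)}{\Gamma(n+1)}\frac{(\la t/4)^n}{(n!)^2},\qquad
W_\la=w_\la+\ell\,\Phi_\la,
\]
where $\ell(t)=\log|t|$ on $\R^*$ and $\ell$ is the principal logarithm on $\C\setminus\R$.
These are the functions of \cite{HJ}, where the restriction of $W_\la$ to $\R^*$ is
called $W^r_\la$. The function $W_\la$ is continuous across the positive half-line, while
\begin{equation}\label{jump}
W_\la(t\pm\ii0)=W_\la(t)\pm\ii\pi\Phi_\la(t)\qquad(t<0).
\end{equation}

\begin{lem}\label{plane}
The functions $\Phi_\la(yz)$ and $W_\la(yz)$ are locally integrable on $\R^2$ and satisfy
$\square T=\la T$ there as distributions.
\end{lem}

\begin{proof}
By \eqref{rankone}, Lemma \ref{powers} applies to $g_\nu=\Phi^\nu_\la(yz)$ and
$D=\square-\la$, with $p=y$ and with $p=z$. The two logarithmic solutions obtained in this
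way add up to $W_\la(yz)$.
\end{proof}

In particular $LW_\la=\la W_\la$ on $\R^*$, and on $\C\setminus\R$ by analytic continuation
from $t>0$. Since $\Phi_\la(0)=1$ and $W_\la$ is unbounded near $0$, the pair
$(\Phi_\la,W_\la)$ is a fundamental system of solutions on each of the half-lines
$\pm t>0$ and on each of the half-planes $\pm\operatorname{Im}t>0$.

\subsection{Products of two Bessel functions}

From now on we write
\[
A_1=\Phi_{\la_1},\quad A_2=W_{\la_1},\qquad B_1=\Phi_{\la_2},\quad B_2=W_{\la_2}.
\]
If $LA=\la A$ and $LB=\mu B$, then
\begin{equation}\label{wronsk}
\big(4t(A'B-AB')\big)'=(\la-\mu)AB .
\end{equation}

\begin{lem}\label{indep}
The four products $A_iB_j$ are linearly independent on each of the half-lines $\pm t>0$.
\end{lem}

\begin{proof}
A nontrivial relation can be written $A_1\beta_2=A_2\beta_1$, where $\beta_1,\beta_2$
solve $L\beta=\la_2\beta$ and are not both zero. On an interval where $A_1$ does not
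vanish we then have $\beta_i=rA_i$, with $r=\beta_1/A_1\not\equiv0$. So the Wronskian of
$(\beta_1,\beta_2)$ is $r^2$ times that of $(A_1,A_2)$. By \eqref{wronsk} both Wronskians
are constant multiples of $1/t$, and the second is nonzero. Hence $r$ is a nonzero
constant, which forces $\la_1=\la_2$.
\end{proof}

\section{Descent to triangular matrices}

\subsection{The constant term}

Let $K=SO(2)\times SO(2)\subset H$, with the measure $dk=d\theta_1d\theta_2$ given by the
angles of rotation. Let $\bb\subset\q$ be the space of pairs
\[
X_\bb=\left(\begin{pmatrix}y_1&\eta\\0&y_2\end{pmatrix},
\begin{pmatrix}z_1&\zeta\\0&z_2\end{pmatrix}\right),
\]
and put $t_j=y_jz_j$ and $\square_j=4\partial_{y_j}\partial_{z_j}$. For $f\in C_c(\q)$ we
define $f^\flat\in C_c(\R^4)$ by
\[
f^\flat(y_1,z_1,y_2,z_2)=\frac14\int_{\R^2}\int_Kf(k\cdot X_\bb)\,dk\,d\eta\,d\zeta .
\]

\begin{lem}\label{const}
If $f\in\D(\q)$, then $f^\flat\in\D(\R^4)$ and
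$(\partial(P)f)^\flat=\widetilde P(\square_1,\square_2)f^\flat$ for $P=Q,S$.
\end{lem}

\begin{proof}
Averaging over $K$ preserves $\D(\q)$ and commutes with $\partial(P)$. In \eqref{ops},
every monomial containing $\partial_{Y_{12}}$ or $\partial_{Z_{12}}$ contributes zero after
integration in $(\eta,\zeta)$. The remaining monomials add up to $\square_1+\square_2$ for
$Q$, and to $\square_1\square_2$ for $S$.
\end{proof}

\subsection{An integration formula}

\begin{prop}\label{integ}
Let $\nu\in\R$, let $\psi\ge0$ be a Borel function on $\R^2$, and let $f\ge0$ belong to
$C_c(\q)$. Then
\begin{equation}\label{int}
\int_{S_0>0}|\det Y|^\nu\,\frac{\psi(u,v)+\psi(v,u)}{u-v}\,f\,dX
=\int_{\R^4}|y_1y_2|^\nu\,\psi(t_1,t_2)\,f^\flat\,dy\,dz .
\end{equation}
By linearity, \eqref{int} also holds for complex $\psi$ and $f$ whenever its right side
is finite for $|\psi|$ and $|f|$.
\end{prop}

\begin{proof}
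We change variables by the map $K\times\bb\to\q$, $(k,X_\bb)\mapsto k\cdot X_\bb$. Since
$K$ preserves Lebesgue measure, the Jacobian can be computed at $k=1$. There the
differential is the identity on $\bb$, and it sends $(\theta_1,\theta_2)$ to a pair of
matrices whose lower left entries are $\theta_1y_1-\theta_2y_2$ and
$\theta_2z_1-\theta_1z_2$. The absolute value of the Jacobian is therefore $|t_1-t_2|$.

Next we count the preimages of $X=(Y,Z)\in\qr$. For $k=(k_1,k_2)$, let $l_j$ be the line
spanned by the first column of $k_j$. Then $k^{-1}\cdot X\in\bb$ if and only if $Zl_1=l_2$
and $Yl_2=l_1$. This says that $l_1$ is an eigenline of $YZ$ and that $l_2=Zl_1$; the
eigenvalue on $l_1$ is then $t_1$. Each $l_j$ determines $k_j$ up to sign. So $X$ has no
preimage if $S_0<0$. If $S_0>0$, it has four preimages with $(t_1,t_2)=(u,v)$ and four
with $(t_1,t_2)=(v,u)$. At each of them $y_1y_2=\det Y$, and \eqref{int} follows.
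\end{proof}

\section{Differential operators and eigenfunctions}

\subsection{Radial parts}

We write $L^\nu_u$ and $L^\nu_v$ for $L^\nu$ acting in the variables $u$ and $v$.

\begin{prop}\label{radial}
Let $C$ be a chamber, $\psi\in C^\infty(C)$, $\nu\in\R$, and $p=\det Y$ or $\det Z$. For
$P=Q,S$ we have, on $\q_C$,
\begin{equation}\label{rad}
\partial(P)\Big(|p|^\nu\,\frac{\psi(u,v)}{u-v}\Big)
=|p|^\nu\,\frac{\big(\widetilde P(L^\nu_u,L^\nu_v)\psi\big)(u,v)}{u-v}.
\end{equation}
\end{prop}

\begin{proof}
Exchanging $Y$ and $Z$ preserves $u$, $v$ and $\partial(P)$, so we may take $p=\det Y$.

Suppose first that $C\ne C_2$, and extend $\psi$ by zero to $\R^2$. For $f\in\D(\q_C)$,
the support of $f^\flat$ is a compact subset of $\{t_1t_2(t_1-t_2)\ne0\}$, and
$|y_1y_2|^\nu\psi(t_1,t_2)$ is smooth on this open set. Lemma \ref{const}, integration by
parts and \eqref{rankone} give
\[
\int_{\R^4}|y_1y_2|^\nu\,\psi(t_1,t_2)\,(\partial(P)f)^\flat
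=\int_{\R^4}|y_1y_2|^\nu\,\big(\widetilde P(L^\nu_u,L^\nu_v)\psi\big)(t_1,t_2)\,f^\flat .
\]
By \eqref{int}, this is \eqref{rad} tested against $f$.

Now let $C=C_2$. At a given point, both sides of \eqref{rad} depend only on the $4$-jet of
$\psi/(u-v)$ as a function of $(Q,S)$. So we may assume that this function is a
polynomial. Then $\psi$ and $\widetilde P(L^\nu_u,L^\nu_v)\psi$ are antisymmetric
polynomials in $(u,v)$. After division by $|p|^\nu$, both sides of \eqref{rad} are
therefore rational functions on $\q$. They agree over $C_{++}$, hence everywhere.
\end{proof}

\subsection{Solutions of the system over a chamber}\label{chamber}

Following \cite{HJ}, we put
\[
S^+(A,B)=A(u)B(v)+A(v)B(u),\qquad[A,B]=A(u)B(v)-A(v)B(u).
\]

\begin{prop}\label{local}
Let $C$ be a chamber and let $F\in\Lloc(\q_C)^H$ satisfy \eqref{E}. There are unique
constants $s_{ij},c_{ij}$ such that, almost everywhere on $\q_C$,
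\begin{equation}\label{form}
(u-v)F=\sum_{i,j=1}^2\Big(s_{ij}\,S^+(A_i,B_j)+c_{ij}\,[A_i,B_j]\Big).
\end{equation}
\end{prop}

\begin{proof}
By \S\ref{orbits}, $(u-v)F=\psi(u,v)$ with $\psi\in\Lloc(C)$. Pull-back of distributions
by a surjective submersion is continuous and injective. Hence \eqref{rad}, with $\nu=0$,
extends to distributions by density, and we get
\[
(L_u+L_v)\psi=(\la_1+\la_2)\psi,\qquad L_uL_v\psi=\la_1\la_2\psi .
\]
It follows that $(L_u-\la_1)(L_u-\la_2)\psi=0$. So $\psi=\psi_1+\psi_2$ in a unique way,
where $(L_u,L_v)$ acts by $(\la_1,\la_2)$ on $\psi_1$ and by $(\la_2,\la_1)$ on $\psi_2$.
Consider the matrices
\[
\mathcal A=\begin{pmatrix}A_1&A_2\\A_1'&A_2'\end{pmatrix}(u),\qquad
V=\begin{pmatrix}\psi_1&\partial_v\psi_1\\
\partial_u\psi_1&\partial_u\partial_v\psi_1\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}B_1&B_1'\\B_2&B_2'\end{pmatrix}(v).
\]
The columns of $V$ satisfy the same first order system in $u$ as those of $\mathcal A$,
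and its rows satisfy the same system in $v$ as those of $\mathcal B$. Thus
$\mathcal A^{-1}V\mathcal B^{-1}$ is annihilated by $\partial_u$ and $\partial_v$, and it
is constant because $C$ is connected. This says that $\psi_1$ is a linear combination of
the $A_i(u)B_j(v)$, whose coefficients are necessarily the entries of that matrix. In the
same way $\psi_2$ is a unique linear combination of the $A_i(v)B_j(u)$.
\end{proof}

We always represent such an $F$ by the smooth function on $\q_C$ given by \eqref{form}.

\section{Invariant eigendistributions on $\U$ and on $\q$}

\subsection{Six solutions on $\q$}

The functions of Harinck and Jacquet are defined on $\qr$ by
\begin{gather*}
F_{ana}=\frac{[\Phi_{\la_1},\Phi_{\la_2}]}{u-v},\qquad
F_{sing}=\frac{[\Phi_{\la_1},w_{\la_2}]+[w_{\la_1},\Phi_{\la_2}]}{u-v}+F_{ana}\log|S|,\\
F^+_{A,B}=\one_{\{S_0>0\}}\,\frac{S^+(A,B)}{u-v}\qquad
\big(A\in\{A_1,A_2\},\ B\in\{B_1,B_2\}\big).
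\end{gather*}
They are $H$-invariant. Since $\ell(u)+\ell(v)=\log|S|$ in every chamber, we have
\begin{equation}\label{numer}
(u-v)F_{ana}=[A_1,B_1],\qquad(u-v)F_{sing}=[A_1,B_2]+[A_2,B_1].
\end{equation}

\begin{prop}\label{exist}
These six functions are locally integrable on $\q$ and satisfy \eqref{E} on $\q$.
\end{prop}

\begin{proof}
By Lemma \ref{plane}, the tensor product $T=A(y_1z_1)B(y_2z_2)$ is locally integrable on
$\R^4$ and satisfies $\square_jT=\la_jT$. Take $\nu=0$ in \eqref{int}. With
$\psi=|A(t_1)B(t_2)|$ the formula shows that $F^+_{A,B}\in\Lloc(\q)$. With
$\psi=A(t_1)B(t_2)$ it reads $\langle F^+_{A,B},f\rangle=\langle T,f^\flat\rangle$, so
\eqref{E} follows from Lemma \ref{const}.

Next put $F_\nu=[\Phi^\nu_{\la_1},\Phi^\nu_{\la_2}]/(u-v)$. The numerator is an entire
function of $(\nu,u+v,u-v)$, odd in $u-v$. So $F_\nu$ is entire in $(\nu,Q,S_0)$, hence in
$(\nu,X)$. By Proposition \ref{radial}, the functions $|\det Y|^\nu F_\nu$ and
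$|\det Z|^\nu F_\nu$ satisfy \eqref{E} on $\qr$ for all real $\nu$. By Lemma \ref{powers},
\[
F_0,\qquad F_0\log|\det Y|+\partial_\nu F_\nu\big|_{\nu=0},\qquad
F_0\log|\det Z|+\partial_\nu F_\nu\big|_{\nu=0}
\]
are locally integrable solutions on $\q$. The first is $F_{ana}$, and the sum of the other
two is $F_{sing}$.
\end{proof}

\subsection{Gluing conditions}

The next lemma says that a solution cannot jump across a wall, nor have a singularity
of the indicated type on the side $\Omega$ alone.

\begin{lem}\label{glue}
Let $t\in\R^*$, and let $X_0\in\U$, $\Omega$ and $\rho$ be as in one of the following
cases:
\begin{enumerate}
\item[(a)] $X_0=(tI,I)$,\quad $\Omega=\{S_0<0\}$,\quad $\rho=1$ or $|S_0|^{-1/2}$;
\item[(b)] $X_0=(\diag(t,0),\diag(1,0))$,\quad $\Omega=\{S>0\}$ or $\{S<0\}$,\quad
$\rho=1$ or $\log|S|$.
\end{enumerate}
Let $F$ be a locally integrable solution of \eqref{E} near $X_0$, and let $a,b\in\C$.
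Suppose that, as $X\to X_0$ in $\qr$,
\[
F\to a\ \text{ outside }\Omega,\qquad(F-a)/\rho\to b\ \text{ inside }\Omega .
\]
Then $b=0$.
\end{lem}

\begin{proof}
We choose local coordinates $x\in\R^8$, centred at $X_0$, in which $S_0$ (case (a)) or $S$
(case (b)) is a quadratic form. In these coordinates we write
\[
\partial(Q)-\la_1-\la_2=\sum_{|\alpha|\le2}e_\alpha(x)\partial^\alpha,\qquad
D_0=\sum_{|\alpha|=2}e_\alpha(0)\partial^\alpha .
\]
The operator $D_0$ depends only on the differentials of the coordinates at $X_0$.

In case (a), the coordinates are the entries of $Z-I$ and the numbers $x_1,\dots,x_4$
defined by
\[
YZ=(t+x_4)I+\begin{pmatrix}x_1&x_2+x_3\\x_2-x_3&-x_1\end{pmatrix}.
\]
Then $S_0=4(x_1^2+x_2^2-x_3^2)$. At $X_0$ we have $d(YZ)=dY+t\,dZ$, so $D_0$ acts on
functions of $(x_1,x_2,x_3)$ as $2t(\partial_1^2+\partial_2^2-\partial_3^2)$. Polar
coordinates give
\begin{equation}\label{slice}
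\int_{\R^2}\one_\Omega\,dx_1dx_2=\pi x_3^2,\qquad
\int_{\R^2}|S_0|^{-1/2}\,\one_\Omega\,dx_1dx_2=\pi|x_3| .
\end{equation}

In case (b), the coordinates are $x_1=\det Y$, $x_2=\det Z$ and the six entries of $X-X_0$
other than $Y_{22}$ and $Z_{22}$. Then $S=x_1x_2$. At $X_0$ we have $dx_1=t\,dY_{22}$ and
$dx_2=dZ_{22}$, so $D_0$ acts on functions of $(x_1,x_2)$ as $4t\,\partial_1\partial_2$.

In both cases these expressions extend $\Omega$ and $\rho$ to $\R^8$. The set $\Omega$
becomes a cone, and $\rho\one_\Omega$ is locally integrable. According as $\rho$ is $1$,
$|S_0|^{-1/2}$ or $\log|S|$, put
\[
(\kappa_\ep,\rho_0)=(1,\,1),\qquad(\ep,\,|S_0|^{-1/2})\qquad\text{or}\qquad
\big(1/(2\log\ep),\,1\big).
\]
As $\ep\to0^+$, the function $\kappa_\ep F(\ep x)$ tends almost everywhere to
$b\rho_0\one_\Omega$ plus a constant. On each compact set it is dominated, for small $\ep$,
by a fixed multiple of $1+|\rho|\one_\Omega$. So the convergence holds in $\Lloc(\R^8)$.
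This function is annihilated by $\sum\ep^{2-|\alpha|}e_\alpha(\ep x)\partial^\alpha$, whose
coefficients tend to those of $D_0$ in $C^\infty$. Passing to the limit, we obtain
\[
b\,D_0(\rho_0\one_\Omega)=0 .
\]

It remains to see that $D_0(\rho_0\one_\Omega)\ne0$. In case (b),
$\partial_1\partial_2\one_\Omega=\pm2\,\delta(x_1)\delta(x_2)$. In case (a), suppose that
$(\partial_1^2+\partial_2^2-\partial_3^2)(\rho_0\one_\Omega)=0$ on $\R^3$. Since $x_3$ is
proper on the cone $x_1^2+x_2^2\le x_3^2$, we may test this equation against compactly
supported functions of $x_3$ alone. We find that $\int\rho_0\one_\Omega\,dx_1dx_2$ is an
affine function of $x_3$, which contradicts \eqref{slice}.
\end{proof}

\subsection{Gluing on $\U$}\label{final}

\begin{theo}\label{main}
Let $\la_1\ne\la_2$.
\begin{enumerate}
\item The functions $F_{ana}$, $F_{sing}$ and $F^+_{A,B}$, for
$A\in\{\Phi_{\la_1},W_{\la_1}\}$ and $B\in\{\Phi_{\la_2},W_{\la_2}\}$, are locally
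integrable on $\q$, and in particular on $\U$.
\item They form a basis of the space of solutions of \eqref{E} in $\Lloc(\U)^H$, and also
of the space of solutions in $\Lloc(\q)^H$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{exist}, the six functions are locally integrable solutions on $\q$.
They are linearly independent by \eqref{numer} and the uniqueness in Proposition
\ref{local}, applied to $C_{++}$. Since $\q\setminus\U$ has measure zero, it remains to
show that every solution $F\in\Lloc(\U)^H$ lies in their span.

We shall use the following reduction. Let $C$ be $C_{++}$ or $C_{--}$. By subtracting a
combination of the $F^+_{A,B}$, we can make the coefficients $s_{ij}$ of $F$ over $C$
vanish, without changing $F$ over $C_2$. Then, for $t$ of the sign corresponding to $C$,
the function $F$ has the finite limit
\begin{equation}\label{limit}
a(t)=\sum_{i,j}c_{ij}\,(A_i'B_j-A_iB_j')(t)
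\end{equation}
as $X\to(tI,I)$ in $\{S_0>0\}$, where the $c_{ij}$ are the coefficients of $F$ over $C$.

\medskip\noindent
\emph{Step 1: the chamber $C_2$.}
Over $C_2$, write $(u-v)F=\psi(u,v)$ and note that $u-v=\ii|S_0|^{1/2}$. For each sign of
$t$, make the reduction above and apply Lemma \ref{glue}(a) with $\rho=|S_0|^{-1/2}$. We
obtain
\[
\psi(t+\ii0,\,t-\ii0)=0\qquad(t\in\R^*).
\]
Now expand $\psi$ as in \eqref{form}. For $t>0$ the boundary value is
$2\sum s_{ij}A_iB_j$, so all the $s_{ij}$ vanish by Lemma \ref{indep}. For $t<0$, by
\eqref{jump}, it is then
\[
2\ii\pi\big((c_{21}-c_{12})A_1B_1+c_{22}(A_1B_2-A_2B_1)\big).
\]
The same lemma gives $c_{12}=c_{21}$ and $c_{22}=0$. By \eqref{numer}, we have
$F=c_{11}F_{ana}+c_{12}F_{sing}$ over $C_2$. Subtracting this solution, we may assume that
$F=0$ over $C_2$.

\medskip\noindent
\emph{Step 2: the chamber $C_{++}$.}
Make the reduction for $C=C_{++}$. Lemma \ref{glue}(a), with $\rho=1$ and $b=-a(t)$, shows
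that \eqref{limit} vanishes for all $t>0$. By \eqref{wronsk},
\[
0=(4t\,a(t))'=(\la_1-\la_2)\sum_{i,j}c_{ij}A_iB_j .
\]
So the $c_{ij}$ vanish by Lemma \ref{indep}, and $F=0$ over $C_{++}$.

\medskip\noindent
\emph{Step 3: the chambers $C_{+-}$ and $C_{--}$.}
Over $C_{+-}$, formula \eqref{form} can be written
\[
(u-v)F=\sum_{j=1}^2\big(\alpha_j(u)B_j(v)+\beta_j(u)A_j(v)\big),\qquad
L\alpha_j=\la_1\alpha_j,\quad L\beta_j=\la_2\beta_j .
\]
We apply Lemma \ref{glue}(b) with $t>0$ and $\Omega=\{S<0\}$. Near $X_0$, the regular
elements inside $\Omega$ lie over $C_{+-}$ and those outside lie over $C_{++}$, so $a=0$.
As $X\to X_0$ in $\Omega$, we have $(u,v)\to(t,0)$ and
$F/\log|S|\to(\alpha_2+\beta_2)(t)/t$. Hence $\alpha_2+\beta_2=0$ on $t>0$, and
$\alpha_2=\beta_2=0$ because $\la_1\ne\la_2$. Now $F\to(\alpha_1+\beta_1)(t)/t$ in
$\Omega$, and the case $\rho=1$ gives $\alpha_1=\beta_1=0$ in the same way. Thus $F=0$ over
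$C_{+-}$.

Finally take $t<0$ and $\Omega=\{S>0\}$. Near $X_0$, the regular elements inside $\Omega$
lie over $C_{--}$, those outside lie over $C_{+-}$, and $(u,v)\to(0,t)$. The same argument,
with $u$ and $v$ exchanged, gives $F=0$ over $C_{--}$. So $F$ vanishes on $\qr$, which has
full measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Aoki and S.~Kato, \emph{The behavior of invariant integrals on semisimple
symmetric spaces and its application}, RIMS K\^oky\^uroku 1082 (1999).

\bibitem{BK} F.~A.~Berezin and F.~I.~Karpelevich, \emph{Zonal spherical functions and
Laplace operators on some symmetric spaces}, Dokl. Akad. Nauk SSSR 118 (1958), 9--12.

\bibitem{Fa} J.~Faraut, \emph{Distributions sph\'eriques sur les espaces hyperboliques},
J. Math. Pures Appl. 58 (1979), 369--444.

\bibitem{GL} E.~Galina and Y.~Laurent, \emph{$\mathcal D$-modules and characters of
semisimple Lie groups}, Duke Math. J. 123 (2004), 265--309.

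\bibitem{Ha} P.~Harinck, \emph{Regularity of some invariant distributions on nice symmetric
pairs}, arXiv:1407.0934.

\bibitem{HJ} P.~Harinck and N.~Jacquet, \emph{Distributions propres invariantes sur la paire
sym\'etrique $(\gl(4,\R),\gl(2,\R)\times\gl(2,\R))$}, J. Funct. Anal. 261 (2011),
2362--2436; arXiv:1102.0963.

\bibitem{HC} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie
algebra}, Publ. Math. IH\'ES 27 (1965), 5--54.

\bibitem{Li} H.~Li, \emph{A local trace formula for $p$-adic infinitesimal symmetric
spaces: the case of Guo--Jacquet}, arXiv:2105.00087.

\bibitem{Ri} M.~Riesz, \emph{L'int\'egrale de Riemann--Liouville et le probl\`eme de
Cauchy}, Acta Math. 81 (1949), 1--223.

\bibitem{Se} J.~Sekiguchi, \emph{Invariant spherical hyperfunctions on the tangent space of
a symmetric space}, Adv. Stud. Pure Math. 6 (1985), 83--126.

\bibitem{Zh} C.~Zhang, \emph{On the smooth transfer for Guo--Jacquet relative trace
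formulae}, Compos. Math. 151 (2015), 1821--1877; arXiv:1302.1639.

\end{thebibliography}

\end{document}
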